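\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\eps}{\varepsilon}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\DeclareMathOperator{\diag}{diag}

\title{Elementary analysis of fold singularities in Galerkin discretisations of fast-slow PDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Engel, Hummel, Kuehn, Popovi\'c, Ptashnyk, and Zacharis used geometric blow-up to describe the
transition past a fold in the Galerkin truncations of a fast-slow reaction-diffusion system. We give
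a short proof of their theorem by scalar differential inequalities. It uses no blow-up, no centre
manifold, and no prior result on the planar fold. It also admits higher-order slow modes of size
$\eps^{1/3}$ in place of $\eps^{4/3}$. The original mode-by-mode bounds fail when a mode starts at or
very near zero; we prove them with error terms of optimal order. We also specify the data for which
the transition map contracts exponentially, and show that a restriction is necessary.
\end{abstract}

\noindent{\it Keywords}: fast-slow systems, fold singularities, Galerkin discretisation,
differential inequalities

\medskip
\noindent{\it Mathematics Subject Classification numbers}: 34E15, 35B25, 35K57, 37G10

\section{Introduction}

In a fast-slow system $u'=f(u,v,\eps)$, $v'=\eps g(u,v,\eps)$ with $0<\eps\ll1$, the dynamics is
organised by the critical manifold $\{f(u,v,0)=0\}$. Its compact normally hyperbolic parts persist as
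slow manifolds \cite{Fenichel}. At a generic fold, normal hyperbolicity fails, and orbits jump away
once the slow variable has overshot the fold by $\cO(\eps^{2/3})$. This passage has been analysed by
asymptotic expansions \cite{MR} and by geometric desingularisation, or blow-up \cite{DR,KS}.

Less is known for partial differential equations (PDEs). With finitely many slow variables, centre
manifold reduction is available \cite{ADVW}. When the slow variable diffuses, slow manifolds were
constructed in \cite{HK} and compared with their Galerkin approximations in \cite{EHK}. Blow-up was
applied to such approximations at a transcritical point in \cite{EK}. Engel, Hummel, Kuehn,
Popovi\'c, Ptashnyk, and Zacharis \cite{E} treated the fold, in the form
\begin{equation}\label{eq:pde}
 u_t=u_{\xi\xi}-v+u^2+H^u(u,v,\eps),\qquad v_t=\eps\big(v_{\xi\xi}-1+H^v(u,v,\eps)\big)
\end{equation}
for $\xi\in(-a,a)$, with Neumann boundary conditions and higher-order terms $H^u$ and $H^v$; see also
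\cite{Z}. Their main result \cite[Theorem~4.3]{E} describes the transition map past the fold for the
truncation of \eqref{eq:pde} to $k_0$ modes.

The proof in \cite{E} rescales the domain with $\eps$ and follows orbits through three blow-up charts.
It relies on a centre manifold, on the asymptotics of a special Riccati solution, and on a fixed point
argument in each chart. Another possible route is to reduce to a centre manifold and quote the theory
of folds with several slow variables \cite{MR,W}, but that moves the work into the quoted results.
We instead argue directly, in three steps. Firstly, the spectral gap of the Laplacian keeps the
higher-order modes small. Secondly, the first mode then obeys a Riccati inequality, so that one
barrier and one integration locate the jump. Thirdly, the same barrier forces contraction for a time
of order $\eps^{-1}$, which the remaining time $\cO(\eps^{-1/3})$ is too short to undo.

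These tools are not new. Separating the spatial mean from a damped oscillating part near a dynamic
bifurcation is the approach of Berglund and Nader \cite{BN} for scalar stochastic PDEs, and control
of the higher-order modes is also the strategy of \cite{E}. Direct treatments of the scalar fold that
split the passage at distance $\eps^{2/3}$ are classical; see \cite{MR} and
\cite[Section~4.2.2]{B}. Barriers have long been used in slow passage problems, as reviewed in
\cite{JKM}. We measure errors with the weights of the blow-up in \cite{KS}, and we estimate the
variational equation by the logarithmic norm \cite{S}. Our contribution is to show that crude
versions of these tools give the whole theorem. The outcome is as follows.
\begin{itemize}
 \item We obtain the transition map, the $\cO(\eps^{2/3})$ exit estimate, transversality, and
 exponential contraction, on a larger set of initial data than in \cite{E}.
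 \item The mode-by-mode bounds in \cite{E} are false if read literally, and the contraction is
 asserted there for ``suitable'' data that are not specified. We prove precise versions of both
 statements, and show by examples that the qualifications are necessary; see
 Remarks~\ref{rem:modes} and~\ref{rem:suitable}.
\end{itemize}

\section{Galerkin discretisation}

The theorem in \cite{E} concerns the following system for the first $k_0$ rescaled cosine
coefficients of \eqref{eq:pde}, which we take as our starting point:
\begin{subequations}\label{eq:sys}
\begin{align}
 u_1'&=-v_1+2^{-1/2}u_1^2+2^{-1/2}\sum_{j=2}^{k_0}u_j^2+H_1^u,\\
 v_1'&=-2^{1/2}\eps,\\
 u_k'&=\lambda_ku_k-v_k+2^{1/2}u_1u_k+\sum_{i,j=2}^{k_0}\eta_{i,j}^ku_iu_j+H_k^u,\\
 v_k'&=\eps(\lambda_kv_k+H_k^v).
\end{align}
\end{subequations}
Here and below, $2\le k\le k_0$ and $\lambda_k=-(k-1)^2\pi^2/(4a^2)$. The values of the constants
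$\eta_{i,j}^k$ play no role in the proof. From now on, we write
\[
 U=(u_2,\dots,u_{k_0}),\quad V=(v_2,\dots,v_{k_0}),\quad u=(u_1,U),\quad v=(v_1,V),\quad
 \Lambda=\diag(\lambda_2,\dots,\lambda_{k_0}),
\]
and $|\cdot|$ is the Euclidean norm. The terms $H^u=(H_1^u,\dots,H_{k_0}^u)$ and
$H^v=(H_2^v,\dots,H_{k_0}^v)$ are smooth in $(u,v,\eps)$ near the origin. We only assume that
\begin{itemize}
 \item[(H1)] $H^u=\cO(\eps+|u||v|+|v|^2+|u|^3)$;
 \item[(H2)] $H_k^u=0$ whenever $U=V=0$;
 \item[(H3)] $H_k^v=\cO(|v_1v_k|+|V|^2)$.
\end{itemize}
In \cite[Proposition~2.1]{E}, the higher-order terms are specified by lists of monomials, each of
which satisfies these conditions.

By (H1), the second-order Taylor polynomial of $H^u(u,v,0)$ contains only monomials $u_iv_j$ and
$v_iv_j$. Hence $D_vH^u=\cO(\eps+|u|+|v|)$, and
\begin{equation}\label{eq:H}
 D_uH^u=\cO(\eps+|v|+|u|^2),\qquad H_k^u=\cO\big((\eps+|u|+|v|)(|U|+|V|)\big),
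\end{equation}
where the last estimate follows from (H2) and the mean value theorem.

\section{Fast-slow analysis}

\subsection{Critical manifold}

Near the origin, the critical manifold of \eqref{eq:sys} contains the curve
\[
 \cC_0=\big\{U=V=0,\ v_1=2^{-1/2}u_1^2+\cO(|u_1|^3),\ u_1<0\big\}.
\]
The Jacobian of the layer problem along $\cC_0$ is
$\diag(0,\Lambda)+2^{1/2}u_1\,\mathrm{Id}+\cO(u_1^2)$, whose spectrum lies in the open left
half-plane. Near a compact piece of $\cC_0$, the critical manifold is therefore a smooth graph
$u=h_0(v)$, and for small $\rho>0$,
\begin{equation}\label{eq:h0}
 h_0(\rho^2,0)=\big(-2^{1/4}\rho+\cO(\rho^2),\,0\big).
\end{equation}
By Fenichel's theorem \cite{Fenichel}, it perturbs to locally invariant graphs $u=h_0(v)+\cO(\eps)$.
These are the slow manifolds $\cC_\eps$; their slices $\{V=0\}$ are the perturbations of the curve
$\cC_0$ itself. We need Fenichel's theorem only for this definition.

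\subsection{Statement of main result}

The entry set and the exit section in \cite{E} are
\begin{align*}
 R^\inn&=\big\{v_1=\rho^2,\ |u_1+2^{1/4}\rho|<C^\inn_{u_1},\ |u_k|\le C^\inn_{u_k},\
 |v_k|\le C^\inn_{v_k}\eps^{4/3}\big\},\\
 \Delta^\out&=\big\{u_1=\rho,\ |u_k|\le C^\out_{u_k},\ |v_k|\le C^\out_{v_k}\big\},
\end{align*}
where $\rho$ and the other constants are positive and appropriately small. We use the entry set
\[
 R=\big\{v_1=\rho^2,\ |u_1+2^{1/4}\rho|<\rho/2,\ |U|\le\kappa\rho,\ |V|\le\kappa\eps^{1/3}\big\}.
\]
If $C^\inn_{u_1}\le\rho/2$ and $\sum_k(C^\inn_{u_k})^2\le\kappa^2\rho^2$, then $R^\inn\subset R$ for
small $\eps$, whatever the values of $C^\inn_{v_k}$. The constants in $\Delta^\out$ may be any
positive numbers; they only affect $\eps_0$ below.

\begin{theorem}\label{thm}
Fix $k_0\in\mathbb N$ and assume {\rm(H1)--(H3)}. There exist $\kappa,C>0$ such that, for every
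$\rho\in(0,\kappa]$, there is $\eps_0>0$ for which the following statements hold when
$0<\eps<\eps_0$, with $c=\rho^3/6$.
\begin{enumerate}
 \item[\rm(i)] The flow of \eqref{eq:sys} defines a smooth transition map $\Pi:R\to\Delta^\out$,
 $(u^\inn,v^\inn)\mapsto(u^\out,v^\out)$, with $u_1^\out=\rho$ and $|v_1^\out|\le16\,\eps^{2/3}$.
 \item[\rm(ii)] The higher-order modes satisfy
 \[
  |U^\out|\le e^{-c/\eps}|U^\inn|+C|V^\inn|,\qquad |V^\out|\le|V^\inn|,\qquad
  |v_k^\out|\le|v_k^\inn|+C|V^\inn|^2.
 \]
 \item[\rm(iii)] The points of $\cC_\eps$ with $v_1=\rho^2$ and $|V|\le\kappa\eps^{1/3}$ lie in $R$.
 The continuation of $\cC_\eps$ from these points crosses $\Delta^\out$ transversely.
 \item[\rm(iv)] Let $I\subset R$ be a segment on which $U$ and $V$ are fixed. If $H^v$ does not depend
 on $u$, or if $V=0$ on $I$, then $\Pi|_I$ is a contraction with Lipschitz constant at most
 $e^{-c/\eps}$.
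\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:modes}
In place of (ii), it is stated in \cite{E} that
\begin{equation}\label{eq:printed}
 |u_k^\out|\le C|u_k^\inn|\quad\text{and}\quad|v_k^\out|\le C|v_k^\inn|\qquad\text{on }R^\inn.
\end{equation}
On $R^\inn$, part (ii) gives $|u_k^\out|=\cO(\eps^{4/3})$ and
$|v_k^\out|\le|v_k^\inn|+\cO(\eps^{8/3})$. Thus, the first inequality in \eqref{eq:printed} holds
wherever $|u_k^\inn|\ge\eps^{4/3}$, and the second wherever $|v_k^\inn|\ge\eps^{8/3}$. Both hold on
all of $R^\inn$ if the right-hand sides are replaced by their maxima over $R^\inn$. Below these two
orders of magnitude, \eqref{eq:printed} is false in general, because a mode that starts at zero is
excited by the others; see Examples~\ref{ex:u} and~\ref{ex:v}.
\end{remark}

\begin{remark}\label{rem:suitable}
The contraction is asserted in \cite{E} for any ``suitable'' choice of $(U,V)$. By (iv), every choice
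is suitable if $H^v$ does not depend on $u$. That condition is automatic for the class of examples
given in \cite{E}, where $H^v$ is a pointwise nonlinearity $\tilde H(u,v,\eps)$ minus its mean.
Indeed, at $U=V=0$, the derivative $\partial H_k^v/\partial u_k$ is the value of
$\partial_u\tilde H$ at the corresponding constant state, and it vanishes by (H3). For general
$u$-dependent $H^v$, exponential contraction can fail when $V\ne0$; see Example~\ref{ex:c}.
\end{remark}

\section{Passage past the fold}\label{sec:proof}

In this section, the constants in $\cO(\cdot)$ depend only on the system \eqref{eq:sys}, and not on
$\kappa$, $\rho$, $\eps$, or the orbit. We first take $\kappa$ small, then $\rho\le\kappa$, and
finally $\eps$ small in terms of $\rho$. Set
\[
 x=2^{-1/2}u_1,\qquad y=2^{-1/2}v_1,\qquad r=2^{-1/4}\rho,\qquad\delta=\eps^{1/3},\qquad
 \mu=\frac{\pi^2}{8a^2}.
\]
Then $\lambda_k\le-2\mu$, and we may assume that $\delta\le\min\{r/10,2\mu\}$. An orbit starting in
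$R$ has $|x(0)+r|<r/2$ and $y(t)=r^2-\eps t$, while $u_1=\rho$ corresponds to $x=2^{-1/4}r$.

Fix such an orbit, and let $T$ be the first time at which one of the equalities
\begin{equation}\label{eq:T}
 x=2^{-1/4}r,\qquad x=-2r,\qquad y=-r^2,\qquad|U|+|V|=r
\end{equation}
holds. Until then, the orbit stays in a compact set on which $|u|+|v|=\cO(r)$. Hence $T$ exists, and
$0<\eps T\le2r^2\le1$. We measure all errors against
\[
 m=(x^2+|y|+\delta^2)^{1/2}.
\]
On $[0,T]$, we have $\delta\le m\le\sqrt6\,r$; in particular, $m=\cO(\kappa)$.

\subsection{Higher-order modes}

\begin{lemma}\label{lem:modes}
On $[0,T]$, we have
\begin{equation}\label{eq:modes}
 |U|\le e^{-\mu t}|U^\inn|+\frac2\mu|V^\inn|,\qquad|V|\le|V^\inn|,\qquad
 |v_k|\le|v_k^\inn|+\cO(|V^\inn|^2).
\end{equation}
Moreover, $|U|+|V|=\cO(\kappa m)$.
\end{lemma}

\begin{proof}
The three norms are Lipschitz in $t$. By \eqref{eq:sys}, \eqref{eq:H}, and (H3), they satisfy
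\begin{align*}
 |U|'&\le(-2\mu+\cO(r))|U|+(1+\cO(r))|V|\le-\mu|U|+2|V|,\\
 |V|'&\le\eps(-2\mu+\cO(r))|V|\le0,\\
 |v_k|'&\le\eps(-2\mu+\cO(r))|v_k|+\cO(\eps|V|^2)\le\cO(\eps|V|^2)
\end{align*}
almost everywhere. Integration gives \eqref{eq:modes}, since $\eps T\le1$. Next,
\[
 r^2e^{-2\mu t}=(y+\eps t)e^{-2\mu t}\le|y|+\frac{\eps}{2\mu}\le m^2.
\]
As $|U^\inn|\le2\kappa r$ and $|V^\inn|\le\kappa\delta\le\kappa m$, the last assertion follows from
\eqref{eq:modes}.
\end{proof}

Let $J(t)$ be the Jacobian of the right-hand side of the $u$-equations with respect to $u$, evaluated
along the orbit. The rest of the proof rests on the following two inequalities.

\begin{lemma}\label{lem:key}
On $[0,T]$, we have
\begin{gather}
 |x'-(x^2-y)|\le\tfrac13m^2,\label{eq:riccati}\\
 \langle Jw,w\rangle\le\big(2x+\tfrac13m\big)|w|^2\quad\text{for all }w\in\mathbb R^{k_0}.
 \label{eq:J}
\end{gather}
\end{lemma}

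\begin{proof}
By Lemma~\ref{lem:modes}, $|u|=\cO(m)$ and $|v|=\cO(m^2+\kappa m)=\cO(\kappa m)$. Also,
$\eps\le m^3$. Hence, (H1) and \eqref{eq:H} give $H^u=\cO(\kappa m^2)$ and $D_uH^u=\cO(\kappa m)$.
From \eqref{eq:sys}, we then find
\begin{align*}
 x'-(x^2-y)&=\tfrac12|U|^2+2^{-1/2}H_1^u=\cO(\kappa m^2),\\
 J-\diag(0,\Lambda)-2x\,\mathrm{Id}&=\cO(|U|)+D_uH^u=\cO(\kappa m).
\end{align*}
Since $\diag(0,\Lambda)$ is negative semidefinite, both claims follow for small $\kappa$.
\end{proof}

\subsection{First mode}

Let $t_1=(r^2-\delta^2)/\eps$ be the time at which $y=\delta^2$.

\begin{prop}\label{prop:exit}
We have $t_1<T<t_1+12/\delta$, and $x<-\frac12\sqrt y$ on $[0,t_1]$. Furthermore,
\[
 x(T)=2^{-1/4}r,\qquad|y(T)|\le11\delta^2,\qquad x'(T)\ge r^2/3.
\]
\end{prop}

\begin{proof}
\emph{The barrier.} The function $x+\frac12\sqrt y$ is negative at $t=0$. Suppose that it has a first
zero in $[0,\min\{t_1,T\}]$. There, $x^2=y/4$ and $\delta^2\le y$, so that $m^2\le9y/4$. By
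\eqref{eq:riccati},
\[
 \big(x+\tfrac12\sqrt y\big)'<x'\le\tfrac14y-y+\tfrac34y=0,
\]
which is impossible at a first zero. Hence $x<-\frac12\sqrt y$ on $[0,\min\{t_1,T\}]$.

\emph{The jump.} For $t_1+2/\delta\le t\le T$, we have $y\le-\delta^2$. Then \eqref{eq:riccati} gives
$x'\ge\frac13(x^2+\delta^2)$, that is,
\[
 \big(\arctan(x/\delta)\big)'\ge\delta/3.
\]
This can persist for a time of at most $3\pi/\delta$. Therefore,
$T\le t_1+(2+3\pi)/\delta<t_1+12/\delta$, and so $y(T)>-11\delta^2>-r^2$.

\emph{The exit.} We have just excluded the third equality in \eqref{eq:T}. The fourth is excluded by
Lemma~\ref{lem:modes}, which gives $|U|+|V|=\cO(\kappa r)<r$. At $x=-2r$, \eqref{eq:riccati} gives
$x'\ge4r^2-r^2-2r^2>0$, so that value cannot be reached from above. Thus $x(T)=2^{-1/4}r>0$. The
barrier now forces $T>t_1$, that is, $y(T)<\delta^2$. Finally, \eqref{eq:riccati} yields
$x'(T)\ge\frac23x(T)^2-\frac53\delta^2\ge r^2/3$.
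\end{proof}

Thus, $T$ is the first time at which $u_1=\rho$, and $u_1'(T)>0$. By the implicit function theorem,
$T$ and $\Pi:=(u(T),v(T))$ depend smoothly on the initial point.

\subsection{Contraction}

\begin{prop}\label{prop:contr}
If $H^v$ does not depend on $u$, or if $V^\inn=0$, then
$|\partial\Pi/\partial u_1^\inn|\le e^{-c/\eps}$.
\end{prop}

\begin{proof}
In the first case, the $v$-equations form a closed system; in the second, $V\equiv0$. In both cases,
$v(t)$ is independent of $u_1^\inn$. Hence $w=\partial u/\partial u_1^\inn$ solves $w'=Jw$ with
$|w(0)|=1$, and \eqref{eq:J} gives $(\log|w|)'\le2x+m/3$.

On $[0,t_1]$, the barrier implies $\delta^2\le y\le4x^2$ and $x<0$. Thus $m\le-3x$, and
$2x+m/3\le x\le-\frac12\sqrt y$. On $[t_1,T]$, we use only that $2x+m/3\le3r\le1$. Altogether,
\[
 \log|w(T)|\le-\frac1{2\eps}\int_{\delta^2}^{r^2}\sqrt y\,dy+\frac{12}\delta
 =-\frac{r^3}{3\eps}+\frac13+\frac{12}{\eps^{1/3}}.
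\]
Differentiation of $u_1(T)=\rho$ gives $\partial T/\partial u_1^\inn=-w_1(T)/u_1'(T)$. Since the
vector field is bounded and $u_1'(T)\ge r^2/3$, we obtain
\[
 \frac{\partial\Pi}{\partial u_1^\inn}=(w(T),0)-\frac{w_1(T)}{u_1'(T)}\big(u'(T),v'(T)\big)
 =\cO\big(r^{-2}|w(T)|\big).
\]
As $r^3/3=2^{-3/4}\rho^3/3>c$, the claim follows for small $\eps$.
\end{proof}

\subsection{Proof of main result}

Part (ii) is \eqref{eq:modes} at $t=T$, because $\mu T>\mu t_1\ge\mu r^2/(2\eps)\ge c/\eps$ when
$\kappa$ is small. In particular, $U^\out$ and $V^\out$ tend to zero as $\eps\to0$, uniformly on $R$,
so $\Pi$ takes values in $\Delta^\out$. Proposition~\ref{prop:exit} gives
$|v_1^\out|\le11\sqrt2\,\delta^2\le16\,\eps^{2/3}$, which completes (i).

At the points of $\cC_\eps$ named in (iii), $u$ tends uniformly to $h_0(\rho^2,0)$ as $\eps\to0$. By
\eqref{eq:h0}, these points lie in $R$. The vector field is tangent to the continuation of
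$\cC_\eps$, and it is transverse to $\Delta^\out$ since $u_1'(T)>0$. This proves (iii). Part (iv)
follows by integrating the bound in Proposition~\ref{prop:contr} along $I$. \qed

\section{Conclusions and outlook}

We have reduced the transition past the fold to the two inequalities in Lemma~\ref{lem:key}. For
$k_0=1$, the argument also proves the exit estimate and the contraction for the planar fold. It does
not identify the coefficient of $\eps^{2/3}$ in $v_1^\out$. That coefficient is not part of the
theorem in \cite{E}, and it is where the finer Riccati asymptotics of \cite{MR,KS} are needed.

As in \cite{E}, the truncation level $k_0$ is arbitrary but fixed, and we make no claim about the
limit $k_0\to\infty$. We note, however, that the gap $\mu$ is independent of $k_0$. The dimension
enters the estimates of Section~\ref{sec:proof} only through the bounds on the nonlinear terms and
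through the size of the vector field at the exit point.

\appendix
\section{Illustrative examples}

The following examples justify Remarks~\ref{rem:modes} and~\ref{rem:suitable}; they are not used in
the proof of Theorem~\ref{thm}. All have higher-order terms of the form listed in
\cite[Proposition~2.1]{E}. We use the coefficients of the cosine basis. Among those with indices in
$\{2,3\}$, the non-zero ones are $\eta^3_{2,2}=\eta^2_{2,3}=\eta^2_{3,2}=\frac12$. We take initial data
in $R^\inn$ with $v_2^\inn=\sigma:=C^\inn_{v_2}\eps^{4/3}$, and write $\gamma$ for positive constants
that are independent of $\eps$. Recall that $r^2/2\le\eps T\le1$.

\begin{example}\label{ex:u}
Let $k_0=2$, $H^u=0$, $H^v=0$, and $u_2^\inn\le0$. Then
$v_2=\sigma e^{\eps\lambda_2t}\ge\gamma\sigma$ and $u_2'=(\lambda_2+2x)u_2-v_2$, with $x$ bounded.
All terms in the variation of constants formula for $u_2(T)$ are non-positive. Retaining only the
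integral over $[T-1,T]$, we find $|u_2^\out|\ge\gamma\eps^{4/3}$. Thus, the first inequality in
\eqref{eq:printed} fails if $u_2^\inn=o(\eps^{4/3})$, and in particular if $u_2^\inn=0$.
\end{example}

\begin{example}\label{ex:v}
Let $k_0=3$ and $H^u=0$, and let $H^v$ in \eqref{eq:pde} be $v^2$ minus its mean. Then
\[
 v_2'=\eps(\lambda_2+2^{1/2}v_1+v_3)v_2,\qquad
 v_3'=\eps(\lambda_3+2^{1/2}v_1)v_3+\tfrac12\eps v_2^2.
\]
The coefficients in parentheses are bounded, so $v_2\ge\gamma\sigma$ on $[0,T]$. For $v_3^\inn\ge0$,
variation of constants then gives $v_3^\out\ge\gamma\eps^{8/3}$. Thus, the second inequality in
\eqref{eq:printed} fails if $0\le v_3^\inn=o(\eps^{8/3})$.
\end{example}

\begin{example}\label{ex:c}
Let $k_0=2$, $H^u=0$, and $H_2^v=v_1v_2(v_1f_1-2^{3/2}\eps u_1)$, where
$f_1=-v_1+2^{-1/2}(u_1^2+u_2^2)$. Along orbits, $H_2^v=v_2\,(v_1^2u_1)'$, so that
\[
 E=\log v_2+2^{-1/2}\lambda_2v_1-\eps v_1^2u_1
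\]
is a first integral. It follows that $v_2^\out\ge\gamma\sigma$, and hence that
$|\nabla E|\le1/(\gamma\sigma)$ at the exit point. Differentiating $E\circ\Pi=E$ with respect to
$u_1^\inn$, we obtain $\nabla E\cdot\partial\Pi/\partial u_1^\inn=-\eps\rho^4$. Therefore,
$|\partial\Pi/\partial u_1^\inn|\ge\gamma\eps^{7/3}$, and $\Pi|_I$ does not contract at an
exponential rate.
\end{example}

\end{document}
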